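\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Multiple recurrence for stationary actions]
{A short proof of multiple recurrence for stationary group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the multiple recurrence theorem of Furstenberg and Glasner for
stationary actions directly from Szemer\'edi's theorem. An elementary maximum
principle takes the place of the structure theory.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Multiple recurrence is the dynamical counterpart of Szemer\'edi's theorem
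\cite{Sz}, which in its finite form reads as follows.

\begin{theorem}[Szemer\'edi]\label{thm:Sz}
For every $\delta>0$ and $k\ge1$ there is a positive integer $N=N(\delta,k)$
such that every subset of $\{1,\dots,N\}$ with at least $\delta N$ elements
contains a progression $a,a+d,\dots,a+kd$ with $d\ge1$.
\end{theorem}

When one deduces from this that a set $A$ of positive measure is multiply
recurrent under a measure preserving map $T$, the main use of invariance is to
keep the measures of $T^{-1}A,\dots,T^{-N}A$ above a bound independent of $N$.
We shall see that a stationary action has the same property, once $A$ is
replaced by a suitable translate.

Let $G$ be a locally compact second countable group and $\mu$ a Borel
probability measure on $G$ whose support generates a dense subgroup. Let $G$
act on a probability space $(X,\nu)$, with $(g,x)\mapsto gx$ measurable, and
write $g\nu(B)=\nu(g^{-1}B)$. All actions will be \emph{non-singular}, meaning
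that $g\nu\ll\nu$ for every $g\in G$.

\begin{definition}
The action is \emph{stationary} if for all measurable $B\subset X$
\begin{equation}\label{eq:stat}
\nu(B)=\int_G\nu(t^{-1}B)\,d\mu(t).
\end{equation}
The group $G$ is \emph{OU} (order unbounded) if there is no $n\ge1$ such that
$g^n=\id$ for all $g\in G$.
\end{definition}

Furstenberg and Glasner \cite[Theorem 4.4]{FG13} proved that for a stationary
action of an OU group, a set $A$ with $\nu(A)>0$, and any $k\ge1$, there is an
element $\gamma$ of order greater than $k$ (possibly infinite) with
$$
\nu(A\cap\gamma^{-1}A\cap\dots\cap\gamma^{-k}A)>0.
$$
This is Theorem \ref{thm:main} below. Our condition on the support of $\mu$ is
not repeated in their statement, but it is a standing assumption of
\cite{FG10}, on which their proof rests. It cannot simply be dropped: if $\mu$
is the point mass at the identity, then $\Z$ acting on itself, with any fully
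supported $\nu$, is stationary and has no recurrence. The other assumption on
$\mu$ in \cite{FG10}, that some convolution power be absolutely continuous,
will not be needed.

The proof in \cite{FG13}, the only one we know of, uses the structure theorem
of \cite{FG10} to lift the action to a measure preserving extension of a
proximal action. Topological models and martingale convergence show that the
proximal action is strongly approximately transitive. Multiple recurrence is
proved for such actions, and Szemer\'edi's theorem is then applied in the
fibres of the extension.

The proof given here takes place in $X$ itself, and of these ingredients it
keeps only Szemer\'edi's theorem. That one is unavoidable, since the case of
measure preserving $\Z$-actions already implies it \cite{F77}. The idea is to
take a translate of $A$ whose measure is nearly as large as possible. By
\eqref{eq:stat} this measure is an average of the measures of further
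translates, so these must be nearly as large as possible too.

Following a bounded harmonic function along a maximizing sequence is an old
device, familiar from proofs of the Choquet--Deny theorem (see
\cite[Chapter XI]{Fe}). The earlier result closest to Section \ref{sec:max} is
due to Bj\"orklund \cite[Corollary 6.5]{Bj16}; see also \cite[\S5]{Bj14}. For
countable $G$ generated as a semigroup by the support of $\mu$, he shows by
means of the Poisson boundary that $\{g:\nu(gA)\ge\nu(A)\}$ contains a
translate of every finite set. Avraham-Re'em and Bj\"orklund \cite{AB} treat
single recurrence for locally compact groups, with one proof by martingales and
another by the Poisson boundary. The averaging and the conjugation in Section
\ref{sec:mult} are taken from \cite{FG13}, and are carried out in full here.

\section{A maximum principle for stationary actions}\label{sec:max}

Fix a stationary action on $(X,\nu)$ and a measurable set $A\subset X$. Put
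$$
h(g)=\nu(g^{-1}A),\qquad M=\sup_{g\in G}h(g).
$$
Let $\Sigma$ be the set of those $s\in G$ such that, for every sequence
$\{g_n\}$ in $G$,
$$
h(g_n)\to M\quad\Longrightarrow\quad h(g_ns)\to M.
$$

\begin{theorem}\label{thm:max}
$\Sigma$ is a semigroup, and it contains $\mu$-almost every element of $G$.
\end{theorem}

The following lemma serves only to accommodate non-discrete groups. When $G$ is
discrete it is trivial, with $U=\{s\}$.

\begin{lemma}\label{lem:sep}
For $\mu$-almost every $s$ and every $\epsilon>0$ there is a Borel set
$U\subset G$ with $\mu(U)>0$ such that $|h(gs)-h(gt)|\le\epsilon$ for all
$g\in G$ and $t\in U$.
\end{lemma}

\begin{proof}
The set $\{(g,x):gx\in A\}$ lies in a $\sigma$-algebra generated by countably
many measurable rectangles. Hence its sections $g^{-1}A$ all lie in one
countably generated $\sigma$-algebra $\Bcal$ of measurable subsets of $X$. By
non-singularity, the measures $t\nu$ restricted to $\Bcal$ can be regarded as
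elements of the separable space $L^1(X,\Bcal,\nu)$, and
$$
|h(gs)-h(gt)|=|s\nu(g^{-1}A)-t\nu(g^{-1}A)|\le\|s\nu-t\nu\|_1 .
$$
Take a countable base of balls $V_i$ for this space and put
$U_i=\{t:t\nu\in V_i\}$. These sets are Borel, because each $t\mapsto t\nu(B)$
is Borel and the norm of a signed measure $\lambda$ is the supremum of
$\lambda(B)-\lambda(X\setminus B)$ over a countable algebra generating $\Bcal$.
Almost every $s$ avoids all those $U_i$ which are $\mu$-null. For such an $s$
take $U=U_i$, where $V_i$ contains $s\nu$ and has diameter at most $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
If $s,t\in\Sigma$ and $h(g_n)\to M$, then $h(g_ns)\to M$ and hence
$h(g_nst)\to M$. Thus $\Sigma$ is a semigroup.

Let $s$, $\epsilon$ and $U$ be as in the lemma. Applying \eqref{eq:stat} to
$B=g^{-1}A$ and using $h\le M$, we have for every $g\in G$
$$
M-h(g)=\int_G\bigl(M-h(gt)\bigr)\,d\mu(t)
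\ge\mu(U)\bigl(M-h(gs)-\epsilon\bigr).
$$
So $h(g_n)\to M$ implies $\liminf h(g_ns)\ge M-\epsilon$. As $\epsilon$ is
arbitrary, $s\in\Sigma$.
\end{proof}

\section{Multiple recurrence for stationary actions}\label{sec:mult}

\begin{theorem}[Furstenberg--Glasner]\label{thm:main}
Suppose that $G$ is OU and that its action on $(X,\nu)$ is non-singular and
stationary. Then for every measurable $A\subset X$ with $\nu(A)>0$ and every
$k\ge1$, there is $\gamma\in G$ such that $\gamma^j\ne\id$ for $j=1,\dots,k$
and
$$
\nu(A\cap\gamma^{-1}A\cap\gamma^{-2}A\cap\dots\cap\gamma^{-k}A)>0.
$$
\end{theorem}

\begin{proof}
Let $h$, $M$ and $\Sigma$ be as in Section \ref{sec:max}. Put
$\delta=\nu(A)/2$ and let $N=N(\delta,k)$ be given by Theorem \ref{thm:Sz}.

Some $\sigma\in\Sigma$ has order greater than $N$. Otherwise $s^{N!}=\id$
throughout the semigroup $\Sigma$, which is therefore a group. Its closure
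satisfies the same identity and, by Theorem \ref{thm:max}, is a closed subgroup
containing the support of $\mu$. It is thus all of $G$, which is impossible
since $G$ is OU.

Choose $g_n$ with $h(g_n)\to M$. For every $i\ge1$ we have $\sigma^i\in\Sigma$,
so that $h(g_n\sigma^i)\to M\ge\nu(A)>\delta$. Taking $g=g_n$ with $n$ large,
we get
$$
\nu\{x:g\sigma^ix\in A\}=h(g\sigma^i)>\delta,\qquad i=1,\dots,N.
$$

Let $E(x)=\{1\le i\le N:g\sigma^ix\in A\}$. Summing over $i$ gives
$\int|E(x)|\,d\nu(x)>\delta N$. Hence for $x$ in a set of positive measure
$|E(x)|>\delta N$, and then $E(x)$ contains a progression $a,a+d,\dots,a+kd$
with $d\ge1$. Only finitely many pairs $(a,d)$ can occur, so for one of them
the set
$$
B=\{x:g\sigma^{a+jd}x\in A\ \text{ for } j=0,1,\dots,k\}
$$
has positive measure.

Put $\gamma=g\sigma^dg^{-1}$. For $j=1,\dots,k$ we have $1\le jd\le N$, so
$\gamma^j\ne\id$. Finally, $\gamma^jg\sigma^a=g\sigma^{a+jd}$, and therefore
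$$
A\cap\gamma^{-1}A\cap\dots\cap\gamma^{-k}A=g\sigma^aB.
$$
By non-singularity this set has positive measure.
\end{proof}

\begin{thebibliography}{FG13}

\bibitem[AB]{AB}
N. Avraham-Re'em and M. Bj\"orklund,
\emph{On stationary actions of locally compact groups and their Radon--Nikodym
cocycles}, arXiv:2604.09093 (2026).

\bibitem[Bj14]{Bj14}
M. Bj\"orklund,
\emph{Five remarks about random walks on groups}, arXiv:1406.0763 (2014).

\bibitem[Bj16]{Bj16}
M. Bj\"orklund,
\emph{Product set phenomena for measured groups}, arXiv:1606.00616 (2016).

\bibitem[Fe]{Fe}
W. Feller,
\emph{An introduction to probability theory and its applications}, Vol.~II,
2nd ed., Wiley, New York, 1971.

\bibitem[F77]{F77}
H. Furstenberg,
\emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on
arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem[FG10]{FG10}
H. Furstenberg and E. Glasner,
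\emph{Stationary dynamical systems}, Dynamical numbers: interplay between
dynamical systems and number theory, Contemp. Math. \textbf{532},
Amer. Math. Soc., 2010, 1--28.

\bibitem[FG13]{FG13}
H. Furstenberg and E. Glasner,
\emph{Recurrence for stationary group actions}, From Fourier analysis and
number theory to Radon transforms and geometry, Dev. Math. \textbf{28},
Springer, 2013, 283--291. Numbering as in arXiv:1111.0489.

\bibitem[Sz]{Sz}
E. Szemer\'edi,
\emph{On sets of integers containing no $k$ elements in arithmetic
progression}, Acta Arith. \textbf{27} (1975), 199--245.

\end{thebibliography}

\end{document}
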